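# Typical price paths are not quasi-sure price paths: the duality problem for Vovk's outer measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of continuous price paths has three standard prices: its largest probability under a martingale measure, its Perkowski–Prömel outer measure, and Vovk's outer measure. They are known to be ordered, and it has been open whether they agree on Borel sets. We show that both inequalities are strict, with the largest possible gap: there are explicit Borel sets with prices $(0,0,1)$ and $(0,1,1)$. We also prove two positive results. Duality holds for all Borel claims on the whole path space if limits of strategies may be iterated. For one asset, a single limit suffices outside a polar set. For this we construct, in ZFC, the Itô integral of any predictable integrand as an almost sure limit of simple integrals, simultaneously under all continuous local martingale laws.

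## 1. Introduction

### 1.1 The problem

Let $\Omega=C([0,1],\mathbb R^d)$, with canonical process $S$ and filtration $\mathcal F_t=\sigma(S_s:s\le t)$. A *simple strategy* is a process
$$H=\sum_{k\ge0}h_k1_{(\tau_k,\tau_{k+1}]}.$$
Here $\tau_0\le\tau_1\le\cdots$ are stopping times that are eventually equal to $1$ on every path, and $h_k$ is bounded and $\mathcal F_{\tau_k}$-measurable. The integral $H\cdot S$ is a finite sum on every path. Since stopping times may be repeated, boundedness of $h_k$ is no restriction: a position can be postponed to an index $k$ that exceeds its size.

Let $\mathcal K(\lambda)$ be the set of processes $\lambda+H\cdot S$, with $H$ simple, that are nonnegative at all times on all paths. Let $\mathcal M$ be the set of laws under which $S$ is a local martingale. For Borel $X\ge0$ put
$$
\begin{aligned}
\pi(X)&=\sup_{Q\in\mathcal M}E_QX,\\
\overline P(X)&=\inf\Big\{\lambda:\ \exists K^n\in\mathcal K(\lambda)\text{ with }\liminf_nK^n_1\ge X\text{ on }\Omega\Big\},\\
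\overline V(X)&=\inf\Big\{\sum_n\lambda_n:\ \exists K^n\in\mathcal K(\lambda_n)\text{ with }\sum_nK^n_1\ge X\text{ on }\Omega\Big\}.
\end{aligned}
$$
Sets are identified with their indicators. Then $\overline V$ is Vovk's outer measure [17], and $\overline P$ is the variant of Perkowski and Prömel [15].

A property holds for *typical price paths* if it fails only on a set of outer measure zero. It holds *quasi-surely* if it fails only on a *polar* set, meaning a set with $\pi=0$.

It is known [15, 17] that
$$\pi\le\overline P\le\overline V.\tag{1}$$
Bartl, Kupper, Prömel and Tangpi [2, §2.1] write that on $C([0,T],\mathbb R^d)$ "one would expect" the two outer measures to coincide, but that only (1) is known for measurable sets. We decide both inequalities.

### 1.2 Previous results

- Dolinsky and Soner [6] proved pathwise duality, with static options, for Lipschitz-type claims. Hou and Obłój [9] treated uniformly continuous claims.
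- For one asset on $[0,\infty)$, equality holds in (1) for time-superinvariant sets (Vovk [17]). Beiglböck et al. [3] obtained duality for time-invariant claims.
- If $\Omega$ is replaced by a $\sigma$-compact space that is stable under stopping, then $\overline P=\pi$ for lower limits of bounded continuous claims [2].
- Vovk [18] introduced a larger class of hedges. Let $\mathcal K^*(\lambda)$ be the smallest class of processes that contains $\mathcal K(\lambda)$ and is closed under pointwise lower limits of sequences, and put
$$\overline P_\infty(X)=\inf\{\lambda:\ \exists Y\in\mathcal K^*(\lambda),\ Y_1\ge X\}.$$
He proved $\overline P_\infty=\pi$ for lower semicontinuous claims on positive paths, "leaving the older narrower definitions for future work".
- Bartl, Kupper and Neufeld [1] proved this closure duality for Borel claims on prediction sets satisfying a $\sigma$-compactness condition.
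- Cheridito, Kiiski, Prömel and Soner [5] proved it on $S$-closed subsets of Skorokhod space, with static options. They also showed that the closure cannot in general be dropped in their framework. That framework does not contain our $\Omega$, which is not $S$-closed.

### 1.3 New results

**Theorem 1.** *For every $d\ge1$ there are Borel sets $A,B\subset\Omega$ such that*

*(a) $\pi(A)=\overline P(A)=0$ and $\overline V(A)=1$;*

*(b) $\pi(B)=0$ and $\overline P(B)=\overline V(B)=1$.*

Thus the two notions of "typical" differ from each other, and both differ from "quasi-sure". The first fundamental theorem of asset pricing also fails in this pathwise form. No martingale measure charges $B$, yet on $B$ no lower limit of nonnegative simple capital processes turns a capital below $1$ into $1$.

The next two theorems locate the failure.

**Theorem 2.** *For every $d\ge 1$ and every Borel, or upper semianalytic, $X:\Omega\to[0,\infty]$, we have $\overline P_\infty(X)=\pi(X)$.*

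This is a modest extension of [1, 18]. It needs neither semicontinuity nor $\sigma$-compactness, and we use it for the next result.

**Theorem 3.** *Let $d=1$.*

*(a) For every real-valued predictable $H$ there are simple strategies $G^n$ such that*
$$\sup_{t\le1}\Big|(G^n\cdot S)_t-\int_0^tH\,dS\Big|\to0\quad Q\text{-a.s.}$$
*for every $Q\in\mathcal M$ under which $\int_0^1H^2d\langle S\rangle<\infty$ a.s.*

*(b) For every Borel $X\ge0$ there is a Borel polar set $\Lambda$ with $\overline P(X1_{\Lambda^c})=\pi(X)$.*

For left limits of càdlàg integrands, (a) is due to Bichteler [4] and Karandikar [10]. For general predictable integrands, Nutz [14] aggregated the integrals, for a much wider class of integrators, using medial limits. The existence of medial limits is not provable in ZFC. Part (a) uses an ordinary limit and gives a Borel version.

All three theorems hold whether strategies use $(\mathcal F_t)$, as in [15, 17], or $(\mathcal F_{t+})$, as in [2].

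### 1.4 Method

The key idea of Dolinsky and Soner [6] is to read a continuous path only when it has moved a prescribed distance. This turns hedging into a problem on a countable tree. Strategies on the tree lift to pathwise strategies, and laws on the tree lift to continuous martingales by Brownian interpolation. They combine this correspondence with a minimax theorem to prove duality.

We use similar lifts, on fixed time intervals and with crossing distances that shrink to zero, to embed discrete games that have no first move. We then show that no Borel strategy of the permitted form wins these games. Section 3 uses the Galvin–Prikry theorem, in the spirit of the shift-graph argument of [12]. Section 4 uses a topology modelled on Ellentuck's [7].

## 2. Coins

Only the first coordinate of $S$ is used in Sections 2–4, and we call it $S$. All laws constructed there start at $0$ and keep the other coordinates at $0$.

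Given an interval $I=[u,v]$ and an *amplitude* $\alpha>0$, put
$$\tau=\inf\{t\ge u:|S_t-S_u|=\alpha\}\wedge v,\qquad x_I=(S_\tau-S_u)/\alpha\in[-1,1].$$
We call $x_I$ the *coin* on $I$. Holding $\sigma/\alpha$ shares on $(u,\tau]$ earns $\sigma x_I$, and the running loss never exceeds $|\sigma|$. We call this *betting $\sigma$ on the coin*.

Let $W$ be a Brownian motion, and let $\nu$ be the law of
$$\alpha\,E[\operatorname{sign}(W_v-W_u)\mid\mathcal F^W_t],\qquad t\in I.$$
This continuous martingale first reaches $\pm\alpha$ at time $v$. Hence $x_I$ is a fair sign if the increment of $S$ on $I$ has law $\nu$. Let $\nu^+$ be $\nu$ conditioned on $x_I=1$, so that $\nu^+\le2\nu$. Let $\nu^0$ be the law of the zero increment.

We shall place such increments on countably many nonoverlapping intervals with summable amplitudes. This always gives a continuous path.

Every $K\in\mathcal K(\lambda)$ is continuous and $(\mathcal F_t)$-adapted, and it is constant on intervals where the path is constant. The standard properties of nonnegative local martingales give the following.

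**Fairness.** If $S-S_u$ is a martingale on $[u,v]$, whatever the law before time $u$, then $E[K_v\mid\mathcal F_u]\le K_u$. If $K$ is bounded, it is a martingale on $[u,v]$.

Finally, put $t_j=2^{-j}$ and call $I_j=[t_j,t_{j-1}]$ *round $j$*, for $j\ge1$. Rounds with larger indices come earlier.

## 3. Proof of Theorem 1(a)

Let $x_j$ be the coin on $I_j$ with amplitude $2^{-j}$, and put
$$A=\{x_j\in\{0,1\}\text{ for all }j,\text{ and }x_j=1\text{ for infinitely many }j\}.$$
Start with $\varepsilon$ and bet the whole capital on each of $x_n,\dots,x_1$ in turn. The final capital is $\varepsilon\prod_{j\le n}(1+x_j)$, which tends to $\infty$ on $A$. Hence $\overline P(A)=\pi(A)=0$.

For an infinite set $a\subset\mathbb N$, let $P_a$ be the law with independent increments $\nu^+$ in rounds $j\in a$ and $\nu^0$ in the other rounds. Then $P_a(A)=1$. The map $a\mapsto P_a$ is weakly continuous, so $a\mapsto P_a(E)$ is Borel for every Borel set $E$.

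We use the Galvin–Prikry theorem [11, 19.11]. It says that if the infinite subsets of an infinite set $L\subset\mathbb N$ are split into two Borel classes, then some infinite $L'\subset L$ has all its infinite subsets in one class.

**Lemma 4.** *Let $K\in\mathcal K(\lambda)$ and $\delta>0$. Every infinite $L\subset\mathbb N$ has an infinite subset $L'$ such that $P_a(K_1>\lambda+\delta)\le\delta$ for all infinite $a\subset L'$.*

*Proof.* Choose $L'$ so that the inequality holds for all infinite $a\subset L'$ or for none. Since $K$ is continuous at time $0$,
$$P_{L'\cap(j,\infty)}(K_1>\lambda+\delta)=P_{L'}(K_{t_j}>\lambda+\delta)\to0\qquad(j\to\infty).$$
This excludes the second alternative. ∎

Suppose that $\sum_{m\ge0}K^m_1\ge1_A$, where $K^m\in\mathcal K(\lambda_m)$ and $\sum_m\lambda_m=\lambda<\infty$. Fix $\varepsilon>0$ and put $\delta_m=\varepsilon4^{-m}$. Finite sums of simple strategies are simple, so by grouping terms we may assume $\lambda_m\le\delta_m$ for $m\ge1$.

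Choose infinite sets $L_0\supset L_1\supset\cdots$ with strictly increasing minima $a_m=\min L_m$, such that $L_m$ satisfies the conclusion of Lemma 4 for $(K^m,\delta_m)$. Put
$$a=\{a_0,a_1,\dots\},\qquad u_m=t_{a_m-1},\qquad E_m=\{K^m_{u_m}\le\lambda_m+\delta_m\}.$$
Under $P_a$, the path stopped at $u_m$ has law $P_{\{a_m,a_{m+1},\dots\}}$, and this index set is contained in $L_m$. Therefore $P_a(E_m)\ge1-\delta_m$.

Exactly $m$ rounds of $a$ come after $u_m$. Fairness and $\nu^+\le2\nu$ give
$$E_{P_a}[K^m_11_{E_m}]\le2^m(\lambda_m+\delta_m).$$
Since $P_a(A)=1$, it follows that
$$1-\tfrac43\varepsilon\le P_a\Big(\bigcap_mE_m\Big)\le\sum_mE_{P_a}[K^m_11_{E_m}]\le\lambda+3\varepsilon.$$
Thus $\lambda\ge1$, and $\overline V(A)=1$. ∎

## 4. Proof of Theorem 1(b)

We replace the coin in each round by a sequence of lotteries. Profiting from a win will require an unbounded number of trades, and every loss can be followed by a win from which a given simple strategy gains almost nothing.

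### 4.1 The set $B$

Divide $I_j$ into consecutive intervals $I_{j,1},I_{j,2},\dots$, called *lotteries*, that accumulate at its right endpoint. Divide each $I_{j,l}$ in the same way into *slots* $I_{j,l,i}$, $i\ge1$. Each slot carries a coin of amplitude $2^{-j-l-i}$.

Fix a lottery $(j,l)$, with coins $x_1,x_2,\dots$. Put $w_l=2^{-l-1}$ and $z_i=\#\{k<i:x_k=0\}$. Define
$$N_0=w_l,\qquad N_i=N_{i-1}+\sigma_ix_i,$$
where
$$\sigma_i=\begin{cases}w_l2^{-z_i}&\text{if }0<N_{i-1}<1\text{ and }x_1,\dots,x_{i-1}\in\{-1,0,1\},\\0&\text{otherwise.}\end{cases}$$
So each zero coin halves the stake. If $\sigma_i>0$, then both $N_{i-1}$ and $1$ are integer multiples of $\sigma_i$. Hence the account $N$ stays in $[0,1]$, also during the slots.

The lottery is *won* if $N_i=1$ for some $i$. A round is *won* if one of its lotteries is won, and *idle* if $S$ is constant on it. Define the Borel set
$$B=\{\text{every round is idle or won, and infinitely many rounds are won}\}.$$

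We first check that $B$ is polar. Write $N^{j,l}$ for the account of lottery $(j,l)$, and put
$$\xi_j^m=1+2\sum_{l\le m}(N^{j,l}_m-w_l).$$
Since $2\sum_lw_l=1$, the product $\prod_{j\le k}\xi_j^m$ is the terminal value of an element of $\mathcal K(1)$. In an idle round $\xi_j^m=1$. In a won round $\xi_j^m\ge2$ for all large $m$. Thus
$$\liminf_{k}\,\liminf_m\prod_{j\le k}\xi_j^m=\infty\quad\text{on }B.\tag{2}$$
Two applications of Fatou's lemma give $\pi(B)=0$.

### 4.2 Winning a lottery without paying a given strategy

For $Z\subset\mathbb N$, let $q_Z$ be the law on a lottery interval with independent slots, distributed as $\nu^0$ for $i\in Z$ and as $\nu$ for $i\notin Z$. It is a martingale law.

If $Z$ is finite, then $N$ eventually moves as a symmetric random walk until it is absorbed at $0$ or $1$. The lottery is therefore won with probability $w_l$. Let $q_Z^{\rm win}$ and $q_Z^{\rm lose}$ be the two conditional laws.

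**Lemma 5.** *Let $[u,v]=I_{j,l}$, let $\mu$ be any law of the path up to time $u$, and let $K\in\mathcal K(\lambda)$ satisfy $K\le1$. Then*
$$\inf_{Z\text{ finite}}E_{\mu\otimes q_Z^{\rm win}}K_v\le E_\mu K_u.$$

*Proof.* Write $Q_Z=\mu\otimes q_Z$. Let $\Delta_i$ be the increment of $K$ over slot $i$, and put $R_i=\sum_{k\le i}|\Delta_k|$. The strategy trades finitely often on every path, and the amplitudes are summable. Hence
$$R_\infty<\infty\quad Q_Z\text{-a.s., for every }Z\subset\mathbb N,\text{ finite or not.}\tag{3}$$

Under $Q_Z$, the number $z_i=|Z\cap[1,i)|$ is deterministic. Fix $\delta>0$ and $m_0\in\mathbb N$, and define $Z$ recursively by
$$i\in Z\iff z_i<m_0\ \text{ or }\ Q_Z(R_{i-1}>z_i)>\delta.$$
This is legitimate because the right side depends only on $Z\cap[1,i)$. If $Z$ were infinite, we would have $Q_Z(R_\infty>m)>\delta$ for all $m\ge m_0$, contradicting (3). So $Z$ is finite.

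We now work under $Q_Z$. Both $K$ and $N$ are bounded martingales along the slots, and $N_\infty$ is the indicator of winning. Therefore
$$w_l\big(E_{\mu\otimes q_Z^{\rm win}}K_v-E_\mu K_u\big)=E[K_vN_\infty]-E[K_uN_0]=\sum_{i\notin Z}E[\sigma_ix_i\Delta_i].\tag{4}$$
Put $D_i=\{R_{i-1}>z_i\}$. For $i\notin Z$ we have $z_i\ge m_0$ and $Q_Z(D_i)\le\delta$. We split each term of (4) according to $D_i$.

*The terms on $D_i^c$.* Since $|\Delta_i|\le 1$, we have $\sum_i|\Delta_i|1_{\{R_{i-1}\le m\}}\le m+1$ for every $m$. Grouping by $m=z_i$ gives
$$\sum_{i\notin Z}\sigma_i|\Delta_i|1_{D_i^c}\le\sum_{m\ge m_0}(m+1)2^{-m}.$$

*The terms on $D_i$.* Let $\Theta=\sum_{i\notin Z}\sigma_i^2$, the quadratic variation of $N$. Its tail from slot $i$ on has conditional expectation at most $1$, given the path before that slot. Hence $E\Theta^2\le2E\Theta\le2$.

Put $s_i=w_l2^{-z_i}$ and $\theta_i=\sum_{k\le i,\,k\notin Z}s_k^2$. These numbers are deterministic, and $\sigma_i>0$ implies $\theta_i\le\Theta$. With $r=\delta^{-1/2}$ we obtain
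$$E\sum_{i\notin Z}\sigma_i^21_{D_i}\le\sum_{i\notin Z,\ \theta_i\le r}s_i^2\,Q_Z(D_i)+E[\Theta1_{\{\Theta>r\}}]\le\delta r+\frac2r=3\sqrt\delta.$$
Also $E\sum_i\Delta_i^2\le1$.

By the Cauchy–Schwarz inequality, (4) is therefore at most
$$\sum_{m\ge m_0}(m+1)2^{-m}+\sqrt3\,\delta^{1/4},$$
which can be made arbitrarily small. ∎

### 4.3 Plays

A *script* is a finite sequence $p=(Z_1,\dots,Z_c)$ of finite subsets of $\mathbb N$. Its length is $|p|=c\ge0$. There are countably many scripts.

A script defines a law on a round. The empty script makes the round idle. For $c\ge1$ the lotteries are independent: lottery $l<c$ has law $q_{Z_l}^{\rm lose}$, lottery $c$ has law $q_{Z_c}^{\rm win}$, and the path is constant for the rest of the round.

A *play* is a sequence $\mathbf p=(p_j)_{j\ge1}$ of scripts with $\sup_j|p_j|=\infty$. Let $\Pi$ be the set of plays. Let $P_{\mathbf p}$ be the law under which the rounds are independent and round $j$ follows $p_j$. Then $P_{\mathbf p}(B)=1$.

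**Assume from now on that $\overline P(B)<1$.** Choose $\lambda<1$ and $K^n\in\mathcal K(\lambda)$ with $\liminf_nK_1^n\ge1$ on $B$. Stop each $K^n$ when it reaches $1$. Then $0\le K^n\le1$, and $K_1^n\to1$ on $B$. Put
$$F_{n,j}(\mathbf p)=E_{P_{\mathbf p}}K^n_{t_j},\qquad j\ge0.$$
As in Section 3, $F_{n,j}$ is Borel for the product topology on $\Pi$. It depends only on $(p_i)_{i>j}$. By bounded convergence,
$$\lim_nF_{n,0}(\mathbf p)=1,\qquad\lim_jF_{n,j}(\mathbf p)=\lambda.\tag{5}$$
Moreover,
$$F_{n,j-1}(\mathbf p)=F_{n,j}(\mathbf p)\quad\text{if }p_j\text{ is empty.}\tag{6}$$

**Lemma 6.** *Let $c=|p_j|\ge1$ and $g\in\mathbb R$. Suppose that $F_{n,j-1}(\mathbf p')\ge g$ whenever $\mathbf p'$ agrees with $\mathbf p$ outside coordinate $j$ and $|p_j'|\le c+1$. Then*
$$F_{n,j-1}(\mathbf p)-g\le2^{c+2}\big(F_{n,j}(\mathbf p)-g\big).$$

*Proof.* Write $p_j=(Z_1,\dots,Z_c)$. Follow $P_{\mathbf p}$ up to time $t_j$. Then run lotteries with the unconditioned laws $q_{Z_1},\dots,q_{Z_c}$. Keep the path constant after the first lottery that is won, or after lottery $c$ if none is. By fairness, $K^n_{t_{j-1}}$ has expectation $F_{n,j}(\mathbf p)$ under this law.

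Given that the first win is in lottery $l\le c$, the round follows the script $(Z_1,\dots,Z_l)$. The conditional expectation of $K^n_{t_{j-1}}$ is then at least $g$. For $l=c$ it equals $F_{n,j-1}(\mathbf p)$.

Given that there is no win, apply Lemma 5 to lottery $c+1$. It shows that the conditional expectation is at least the infimum of $F_{n,j-1}$ over the scripts $(Z_1,\dots,Z_c,Z)$. So it too is at least $g$.

Finally, the first win is in lottery $c$ with probability $w_c\prod_{l<c}(1-w_l)\ge2^{-c-2}$. Subtract $g$ and keep only this case. ∎

### 4.4 A Baire topology on plays

For $\mathbf p\in\Pi$ and $J\ge0$, let
$$U(\mathbf p,J)=\{\mathbf r\in\Pi:\ r_j=p_j\text{ for }j\le J,\ \ |r_j|\le|p_j|\text{ for }j>J\}.$$
If $\mathbf r\in U(\mathbf p,J)$ and $J'\ge J$, then $U(\mathbf r,J')\subset U(\mathbf p,J)$. So these sets form a base for a topology that is finer than the product topology. We use this topology from now on.

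It makes $\Pi$ a Baire space. Indeed, let $O_m$ be dense open sets. Inside any nonempty open set, choose nested sets $U(\mathbf p^m,J_m)\subset O_m$ with $J_m\uparrow\infty$ and $\max_{j\le J_m}|p_j^m|\ge m$. The sequence that agrees with $\mathbf p^m$ up to $J_m$ for every $m$ is a play, and it lies in all these sets.

On any topological space, a real Borel function has a continuous restriction to some comeager set [11, 8.38]. Swapping two scripts in one coordinate is a homeomorphism of $\Pi$, and such swaps generate a countable group. Intersecting countably many comeager sets, we obtain a comeager $\mathcal G\subset\Pi$ such that:

- every restriction $F_{n,j}|_{\mathcal G}$ is continuous;
- $\mathcal G$ is closed under changing finitely many coordinates.

A *budget* is an unbounded function $\beta:\mathbb N\to\{0,1,2,\dots\}$. The set
$$U_\beta=\{\mathbf p\in\Pi:|p_j|\le\beta(j)\text{ for all }j\}$$
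is nonempty and open, so it meets $\mathcal G$. Define
$$\Gamma_J(\beta)=\inf\{F_{n,J}(\mathbf p):\ n\ge J,\ \mathbf p\in\mathcal G\cap U_\beta\}.$$
This depends only on the values $\beta(j)$ for $j>J$, because the first $J$ scripts may be emptied.

Let $\mathbf p\in\mathcal G\cap U_\beta$ and $n,J'\ge J$. Emptying the scripts with indices in $(J,J']$ and using (6) gives $\Gamma_J(\beta)\le F_{n,J'}(\mathbf p)$. Together with (5), this shows that
$$\Gamma_J(\beta)\uparrow\Gamma(\beta)\le\lambda\qquad(J\to\infty)$$
for some limit $\Gamma(\beta)$. If $\beta'\le\beta$ at all but finitely many indices, then $\Gamma(\beta')\ge\Gamma(\beta)$.

**Lemma 7.** *There is a budget $\beta$ such that $\Gamma(\beta')=\Gamma(\beta)$ for every budget $\beta'\le\beta$.*

*Proof.* Choose budgets $\beta_1\ge\beta_2\ge\cdots$ with
$$\Gamma(\beta_{m+1})\ge\sup_{\beta'\le\beta_m}\Gamma(\beta')-1/m.$$
Choose $j_1<j_2<\cdots$ with $\beta_m(j_m)\ge m$. Put $\beta(j_m)=m$, and $\beta=0$ elsewhere. For each $m$ we have $\beta\le\beta_m$ at all but finitely many indices. Hence every budget $\beta'\le\beta$ satisfies
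$$\Gamma(\beta)\le\Gamma(\beta')=\Gamma(\beta'\wedge\beta_m)\le\Gamma(\beta_{m+1})+1/m\le\Gamma(\beta)+1/m.$$
Let $m\to\infty$. ∎

### 4.5 The contradiction

Fix $\beta$ as in Lemma 7, and put $\gamma=\Gamma(\beta)\le\lambda$. Choose $\varepsilon>0$ with $\lambda+3\varepsilon<1$.

**Step 1: a sparse budget.** Let $C_m=\prod_{k=1}^m2^{k+2}$. Choose $0=i_0<i_1<i_2<\cdots$ such that, for $m\ge1$,
$$\beta(i_m)\ge m+1,\qquad\eta_m:=\gamma-\Gamma_{i_m-1}(\beta)\le\varepsilon2^{-m}/C_m.$$
Define a budget $\beta^*\le\beta$ by $\beta^*(i_m)=m$, and $\beta^*=0$ elsewhere. We claim that
$$F_{n,0}(\mathbf p)\le\gamma+\varepsilon+C_M\big(F_{n,i_M}(\mathbf p)-\gamma\big)^+\quad\text{for }\mathbf p\in\mathcal G\cap U_{\beta^*},\ n\ge i_M.\tag{7}$$

Put $e_m=(F_{n,i_m}(\mathbf p)-\gamma)^+$, and let $1\le m\le M$. Replacing $p_{i_m}$ by a script of length at most $m+1$ keeps the play in $\mathcal G\cap U_\beta$. So if $p_{i_m}$ is nonempty, Lemma 6 applies at $j=i_m$ with $g=\gamma-\eta_m$. By (6), $F_{n,i_{m-1}}(\mathbf p)=F_{n,i_m-1}(\mathbf p)$. Hence
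$$e_{m-1}\le2^{m+2}(e_m+\eta_m).$$
If $p_{i_m}$ is empty, this follows from (6) alone. Iterating gives $e_0\le C_Me_M+\sum_mC_m\eta_m$, which proves (7).

**Step 2: category.** By (5), the nonmeager set $\mathcal G\cap U_{\beta^*}$ is the union over $k$ of the sets
$$\{\mathbf p\in\mathcal G\cap U_{\beta^*}:\ F_{n,0}(\mathbf p)\ge1-\varepsilon\text{ for all }n\ge k\}.$$
For some $k$, this set is dense in a basic open set $U(\mathbf r,J)\subset U_{\beta^*}$. Increasing $J$, we may assume $J=i_M\ge k$ for some $M\ge 1$. Continuity on $\mathcal G$ gives
$$F_{n,0}(\mathbf p)\ge1-\varepsilon\quad\text{for }\mathbf p\in\mathcal G\cap U(\mathbf r,J),\ n\ge J.\tag{8}$$

**Step 3: conclusion.** The function $\beta'(j)=|r_j|$ is a budget below $\beta$. By Lemma 7, $\Gamma_J(\beta')\le\Gamma(\beta')=\gamma$. So there are $n\ge J$ and $\mathbf p\in\mathcal G\cap U_{\beta'}$ with
$$F_{n,J}(\mathbf p)\le\gamma+\varepsilon/C_M.$$
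Replace the first $J$ scripts of $\mathbf p$ by those of $\mathbf r$. This leaves $F_{n,J}(\mathbf p)$ unchanged and puts $\mathbf p$ in $\mathcal G\cap U(\mathbf r,J)$. Now (7) and (8) give
$$1-\varepsilon\le F_{n,0}(\mathbf p)\le\gamma+2\varepsilon\le\lambda+2\varepsilon,$$
contrary to the choice of $\varepsilon$.

Hence $\overline P(B)=1$, and $\overline V(B)=1$ by (1). This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

By the conditional Fatou lemma, every $Y\in\mathcal K^*(\lambda)$ is a nonnegative $(\mathcal F_{t+})$-supermartingale under every $Q\in\mathcal M$, with $Y_0=\lambda$. Thus $\pi\le\overline P_\infty$. Closure under lower limits also shows that $X_n\uparrow X$ implies $\overline P_\infty(X_n)\uparrow\overline P_\infty(X)$, for arbitrary nonnegative functions.

As in [1, 5], we use Choquet's theorem, here in the following form [11, 30.13]. Let $\Phi$ be a monotone set function on a Polish space that is continuous along increasing sequences of sets. Suppose that, for every compact $C$,
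$$\Phi(C)=\inf\{\Phi(U):U\supset C\text{ open}\}<\infty.$$
Then $\Phi(E)=\sup\{\Phi(C):C\subset E\text{ compact}\}$ for every analytic $E$.

For $E\subset\Omega\times[0,\infty)$ put
$$f_E(\omega)=\sup\{y:(\omega,y)\in E\},\qquad\Phi(E)=\overline P_\infty(f_E),$$
with $\sup\emptyset=0$. Then $\Phi$ is monotone and continuous along increasing sequences.

**Claim.** *If $C$ is compact and $\lambda>\pi(f_C)$, then $\Phi(U)\le\lambda$ for some open $U\supset C$.*

We may assume $C\ne\emptyset$. The function $f_C$ is bounded and upper semicontinuous. Write $\omega^t=\omega(\cdot\wedge t)$. The set
$$\Omega_0=\{\omega^t:\ (\omega,y)\in C\text{ for some }y,\ t\in[0,1]\}$$
is compact and stable under stopping.

Let $\mathcal L$ be the linear span of the gains $h\cdot(S_v-S_u)$, where $u<v$ and $h$ is bounded, continuous and $\mathcal F_u$-measurable. The probabilities on $\Omega_0$ form a compact convex set. The expression $E_Q[f_C-g]$ is affine and upper semicontinuous in $Q$, and affine and continuous in $g$. Sion's minimax theorem [16] gives
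$$\inf_{g\in\mathcal L}\max_{\Omega_0}(f_C-g)=\max_{Q(\Omega_0)=1}\inf_{g\in\mathcal L}E_Q[f_C-g]\le\pi(f_C).$$
The inequality holds because the inner infimum is $-\infty$ unless $Q$ is a martingale law.

So some $g=(H\cdot S)_1\in\mathcal L$ satisfies $\lambda+g>f_C\ge0$ on $\Omega_0$. Note that $(H\cdot S)_t(\omega)=g(\omega^t)$. The set
$$U=\Big\{(\omega,y):\ \min_t\big(\lambda+g(\omega^t)\big)>0,\ \ \lambda+g(\omega)>y\Big\}$$
is open and contains $C$. Stopping $\lambda+H\cdot S$ at its first zero gives $K\in\mathcal K(\lambda)$ with $K_1\ge f_U$. This proves the claim.

The claim and $\pi\le\overline P_\infty$ show that $\Phi(C)=\pi(f_C)$ for compact $C$, and that Choquet's theorem applies. The set $E=\{(\omega,y):0\le y<X(\omega)\}$ is analytic, and $f_E=X$. Hence
$$\overline P_\infty(X)=\sup_{C\subset E\text{ compact}}\pi(f_C)\le\pi(X).\qquad∎$$

## 6. Proof of Theorem 3

Let $d=1$. Let $S^{(m)}$ be the left-continuous step approximation of $S$ along its successive crossings of size $2^{-m}$. We use the Bichteler–Karandikar theorem [4, 10] in this form: for every semimartingale $Y$, the finite sums $\int S^{(m)}dY$ converge uniformly to $\int S\,dY$ almost surely.

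### 6.1 Part (a)

Averaging $H$ in time, as in [14], gives convergence in probability. To obtain almost sure convergence, we make all approximations whose errors have the same order of magnitude follow one common strategy.

**A clock on every path.** Call a time $r$ *regular* for $\omega$ if $S^2-S_0^2-2S^{(m)}\cdot S$ converges uniformly on $[0,r]$ to a nondecreasing function $v$ with $\int_0^rH^2dv<\infty$. Taking suprema over regular rational $r\le t$, put
$$a_t=\sup_rv_r,\qquad b_t=\sup_r\Big(v_r+\int_0^rH^2dv\Big).$$
Both processes are adapted, nondecreasing and continuous, with values in $[0,\infty]$. Put $\rho_n=\inf\{t:b_t\ge n\}\wedge1$. Below we consider only times at which $b_t<\infty$.

**First approximations.** For $m\ge1$, let $\tau_i^m$ be the first time at which $a$ reaches $i2^{-m}$. Put $H^m=0$ on $(0,\tau_1^m]$, and
$$H^m=2^m\int_{\tau_{i-1}^m}^{\tau_i^m}H\,da\quad\text{on }(\tau_i^m,\tau_{i+1}^m],\quad i\ge1.$$
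In clock time $s=a_t$, this is an average of $H$ over an interval of length $2^{-m}$ inside $[s-2^{1-m},s]$. By Lebesgue's differentiation theorem, $H^m\to H$ $da$-a.e. By the Hardy–Littlewood inequality, $\int_0^t\sup_m|H^m|^2da<\infty$. So on every path
$$e_n(t):=\int_0^t\sup_{m\ge n}|H^m-H|^2\,da$$
is finite and continuous in $t$, and it decreases to $0$ as $n\to\infty$.

**Common strategies.** For $m\ge1$ and $k\ge0$, let $T_{m,k}$ be the first time at which $e_m$ reaches $2^{-k}$, or $\infty$ if there is none. Put $T_{0,k}=0$. These stopping times are nondecreasing in $m$ and nonincreasing in $k$. On every path, $T_{m,k}>\rho_n$ for large $m$. Define
$$L^k=\sum_{m\ge1}H^m1_{(T_{m-1,k},T_{m,k}]},$$
$$G^n=1_{(0,\rho_n]}\Big(H^n1_{(0,T_{n,n}]}+\sum_{k=1}^nL^k1_{(T_{n,k},T_{n,k-1}]}\Big).$$
On every path, $G^n$ changes only finitely often, and it does so at stopping times. Hence $G^n$ is simple.

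After time $T_{n,k}$, the strategy $L^k$ uses only $H^m$ with $m>n$. Therefore
$$\int_{(T_{n,k},T_{n,k-1}]}|L^k-H|^2da\le2^{-k},\qquad\int_{(0,T_{n,n}]}|H^n-H|^2da\le2^{-n}.\tag{9}$$

**Convergence.** Fix $Q$ as in the theorem. Almost surely, $a=\langle S\rangle$ and $b_1<\infty$.

Suppose that $M^k$ are continuous local martingales with $\sup_k\langle M^k\rangle_1<\infty$ a.s. Then almost surely, for all large $k$ and all $s<t$,
$$\langle M^k\rangle_t-\langle M^k\rangle_s\le2^{-k}\quad\Longrightarrow\quad|M^k_t-M^k_s|\le2^{-k/4}.\tag{10}$$
Indeed, the probability that a Brownian motion oscillates by more than $2^{-k/4}$ on some subinterval of $[0,k]$ of length $2^{-k}$ is at most $Ck2^k\exp(-c2^{k/2})$, for absolute constants $C,c>0$. So (10) follows from the Dambis–Dubins–Schwarz theorem and the Borel–Cantelli lemma.

Apply (10) to the two sequences $\int(L^k-H)\,dS$ and $\int(H^k-H)\,dS$. Their quadratic variations are at most $e_1(1)$.

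For large $n$ we have $\rho_n=1$ and $T_{n,0}=\infty$. The piece of $G^n$ that uses $L^k$ is empty unless $2^{-k}\le e_n(1)$, so only large values of $k$ occur. Thus (9) and (10) give, for large $n$,
$$\sup_t\Big|(G^n\cdot S)_t-\int_0^tH\,dS\Big|\le2^{-n/4}+\sum_{k:\,2^{-k}\le e_n(1)}2^{-k/4}.$$
The right side tends to $0$. ∎

### 6.2 Part (b)

For every Borel polar set $\Lambda$, (1) gives $\overline P(X1_{\Lambda^c})\ge\pi(X)$. For the converse we may assume $\pi(X)<\infty$. Let $\lambda>\pi(X)$. Theorem 2 gives $Y\in\mathcal K^*(\lambda)$ with $Y_1\ge X$. We extract an integrand by the bracket argument used in [13].

Put $\hat Y_t=\limsup_{r\downarrow t,\,r\in\mathbb Q}Y_r$ for $t<1$, and $\hat Y_1=Y_1$. This process is $(\mathcal F_{t+})$-progressive. Under each $Q\in\mathcal M$ it is a càdlàg supermartingale with $\hat Y_0\le\lambda$.

The optional decomposition theorem [8] applies to any process that is a supermartingale under all equivalent local martingale measures. Under each $Q$ it gives
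$$\hat Y=\hat Y_0+\int H^QdS-C^Q,$$
with $H^Q$ predictable and $C^Q$ nondecreasing from $0$. Since $S$ is continuous,
$$\int H^Qd\langle S\rangle=[\hat Y,S]=\hat YS-\hat Y_0S_0-\int S\,d\hat Y-\int\hat Y_-\,dS.$$

Both integrals on the right have $(\mathcal F_{t+})$-adapted versions that do not depend on $Q$. For the first, use the Bichteler–Karandikar theorem. For the second, apply part (a) to the predictable process $\limsup_{r\uparrow t,\,r\in\mathbb Q}Y_r$. Here and below, infinite or undefined values are replaced by $0$.

We thus obtain versions $\kappa$ of $[\hat Y,S]$ and $v$ of $\langle S\rangle$ that do not depend on $Q$. Replacing them by their upper left limits along the rationals makes them predictable. Define the predictable process
$$H_t=\limsup_{m\to\infty}\frac{\kappa_t-\kappa_{(t-1/m)^+}}{v_t-v_{(t-1/m)^+}}.$$
Lebesgue's differentiation theorem, in the clock $\langle S\rangle$, gives $H=H^Q$ $d\langle S\rangle$-a.e., $Q$-a.s. Therefore
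$$\lambda+\int H\,dS\ge\hat Y\ge0\quad Q\text{-a.s., for every }Q\in\mathcal M.$$

Take $G^n$ from part (a) and let $\varepsilon>0$. Let $K^n\in\mathcal K(\lambda+\varepsilon)$ be $\lambda+\varepsilon+G^n\cdot S$, stopped at its first zero. By uniform convergence, $Q$-a.s. no stopping occurs for large $n$. Hence the Borel set $\{\liminf_nK_1^n<X\}$ is polar.

Let $\Lambda$ be the union of these sets along sequences $\lambda\downarrow\pi(X)$ and $\varepsilon\downarrow0$. Then $\overline P(X1_{\Lambda^c})\le\pi(X)$. ∎

## 7. Remarks

1. By (2) and Theorem 1(b), $\overline P$ does not satisfy Fatou's lemma. Two successive lower limits are strictly more powerful than one.

2. Section 4 uses simplicity of the strategies only through continuity of the capital, its constancy where the path is constant, fairness, stopping, and (3). These properties also hold for Borel strategies of finite variation, with the integral defined by parts as in [6]. So Theorem 1(b) remains true for that larger class.

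3. Two questions are not settled here. One is whether Theorem 3 holds for $d\ge2$. The other is whether a fixed finite number of lower limits suffices in Theorem 2.
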